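# The eigenvalue groups of morphic subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mercat computed the eigenvalues of the image of a primitive substitution subshift under a recognizable morphism. We drop both primitivity and recognizability. For every ergodic measure on every morphic subshift, the group of additive eigenvalues is commensurable with the ring of $S$-integers of a real number field. The field and the set $S$ are read off from one polynomial. Conversely, every such group containing $\mathbb Z$ occurs, so the eigenvalue groups are completely classified. For primitive morphic or $S$-adic presentations on $d$ letters, the failure of recognizability costs an index of at most $d-1$, and this is sharp.

## 1. Introduction

All morphisms are non-erasing, $T$ denotes the shift, and $\|t\|$ is the distance from $t$ to $\mathbb Z$.

Let $\sigma:A^*\to A^*$ and $\tau:A^*\to B^*$ be morphisms. Let $X_\sigma\subset A^{\mathbb Z}$ consist of the sequences whose factors all occur in words $\sigma^n(a)$. The *morphic subshift* $X=X(\sigma,\tau)$ is the union of the shifts of $\tau(X_\sigma)$. Write $M$ for the incidence matrix of $\sigma$, and put
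$$h_n(w)=|\tau\sigma^n(w)|.$$
We do not assume that $\sigma$ is primitive. Every morphic word can be generated by non-erasing morphisms (Cobham; see [AS, §7.7]), so this setting covers the invariant measures of all morphic words.

For an ergodic probability measure $\nu$, let $E(X,\nu)$ be the group of $t\in\mathbb R$ such that $f\circ T=e^{2\pi it}f$ has a nonzero solution in $L^2(\nu)$. For a minimal system, $E_c(X)$ denotes the group of continuous eigenvalues. When $\sigma$ is primitive the two groups coincide [Ho, DHS].

### Previous results

- Host [Ho] characterized the eigenvalues of primitive substitutions. Ferenczi, Mauduit and Nogueira [FMN] described them through common values of rational polynomials at eigenvalues of $M$.
- Mercat [Me, Theorems 5.1 and 6.3] gave a formula for the eigenvalue group and its rank, for $\sigma$ primitive and aperiodic and $\tau$ recognizable. His weak mixing criterion [Me, Theorem 6.2] also assumes unimodularity, trivial coboundaries and coprime lengths.
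- Durand and Goyheneche [DG] compute the rational eigenvalues of minimal morphic subshifts. Their criterion for all $p^{-n}$ to be eigenvalues, due to Durand, is the model for our set $S$.
- Bezuglyi, Kwiatkowski, Medynets and Solomyak [BKMS] found the ergodic measures of non-simple stationary Bratteli diagrams, and an eigenvalue criterion for their Vershik maps.
- Berthé, Cecchi Bernales and Espinoza [BCE] characterize the continuous eigenvalues of primitive *recognizable* directive sequences, extending [BCY] and [Me, §4].
- Espinoza [Es] showed that a factor map from a minimal subshift of topological rank $d$ onto an aperiodic subshift is almost $k$-to-one with $k\le d$.

### New results

Let $P\in\mathbb Z[x]$ be monic and nonconstant, with $P(0)\neq0$. Let $\mathcal B$ be the set of its roots of modulus at least $1$, which is nonempty. Put
$$K=K(P)=\{t\in\mathbb C:\ \text{some }Q\in\mathbb Q[x]\text{ satisfies }Q(\beta)=t\text{ for all }\beta\in\mathcal B\}.$$
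This is a $\mathbb Q$-subalgebra of $\mathbb Q(\beta)$, hence a number field. It lies in $\mathbb R$, because $\mathcal B$ is stable under complex conjugation.

Let $\Pi\in\mathcal O_K[x]$ be the monic polynomial of least degree over $K$ that vanishes on $\mathcal B$. Let $S=S(P)$ be the finite set of primes of $\mathcal O_K$ dividing all non-leading coefficients of $\Pi$. As usual, $\mathcal O_{K,S}$ is the ring of elements of $K$ that are integral at every prime outside $S$. Two subgroups of $\mathbb R$ are *commensurable* if their intersection has finite index in both.

Keeping $X_\sigma$ and $X$ fixed, replace $\sigma$ by a power for which each strongly connected component $C$ of the incidence graph has a zero or strictly positive matrix $M_C$. Call $C$ a *class* if $M_C$ has spectral radius greater than $1$. For primitive $\sigma$ and infinite $X$, the only class is $A$.

Fix a letter $a$ in each class $C$. Define the finite nonempty set
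$$F_C=\{w:\ w\text{ begins with }a,\text{ and }wa\text{ is a factor of }\sigma^2(b)\text{ for some }b\in C\}$$
and the group
$$G_C=\{t\in\mathbb R:\ \|t\,h_n(w)\|\to0\text{ for all }w\in F_C\}.$$
Let $P_C$ be the minimal common recurrence polynomial of the sequences $(h_n(w))_{n\ge|A|}$, $w\in F_C$. By Cayley–Hamilton, it divides the characteristic polynomial of $M$ with its factors $x$ removed. So $P_C$ is monic and integral, and $P_C(0)\ne0$.

**Theorem A.** *Let $\nu$ be a non-atomic ergodic measure on $X(\sigma,\tau)$. There is a class $C$ such that $\nu$ is given by the limiting word frequencies in $\tau\sigma^n(b)$, $b\in C$, and the following hold.*

1. *$E(X,\nu)$ is a subgroup of finite index in $G_C$.*
2. *$E(X,\nu)$ is commensurable with $\mathcal O_{K,S}$, where $K=K(P_C)$ and $S=S(P_C)$.*
3. *If $\sigma$ is primitive, then $E_c(X)\subset E(X,\nu)\subset G_A$ and*
$$[G_A:E_c(X)]\le |A|-1-\dim\{\text{real coboundaries of }X_\sigma\}.$$
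*The index is $1$ if $\tau$ is recognizable. The value $|A|-1$ is attained for every $|A|\ge2$.*

Here a *real coboundary* is a linear form vanishing on the abelianized return words to letters, as in [Me]. Under Mercat's hypotheses, $G_A$ is the group given by his formula.

**Theorem B.** *For a subgroup $E\subset\mathbb R$, the following are equivalent.*

1. *$E=E(X,\nu)$ for some ergodic measure on some morphic subshift.*
2. *$E$ is the eigenvalue group of an aperiodic primitive substitution subshift.*
3. *$E$ contains $\mathbb Z$ and is commensurable with $\mathcal O_{K,S}$, for some number field $K\subset\mathbb R$ and some finite set $S$ of primes of $K$.*

In particular, each eigenvalue group $E$ admits an integer $D\ge1$ with $Dst\in E$ for all $s,t\in E$. For example, $\mathbb Z+\mathbb Z\sqrt[3]2$ and $\mathbb Z[\frac12]+\mathbb Z\sqrt2$ never occur.

The index bound holds for general directive sequences. Let $\tau:A_0^*\to B^*$ and $\sigma_n:A_{n+1}^*\to A_n^*$ be morphisms. Put $\tau_n=\tau\sigma_0\cdots\sigma_{n-1}$ and $h_n(w)=|\tau_n(w)|$. Let $Y_n$ be the subshift generated by $(\sigma_m)_{m\ge n}$, and let $X$ be the union of the shifts of $\tau(Y_0)$.

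Let $\mathcal R_n$ be the set of nonempty words $w$ such that $w$ followed by its first letter is a factor of $Y_n$. Let $r_n$ be the dimension of the span of their abelianizations. Thus $r_n$ is $|A_n|$ minus the dimension of the coboundary space of $Y_n$. Put
$$\widehat E=\Big\{t\in\mathbb R:\ \sup_{w\in\mathcal R_n}\|t\,h_n(w)\|\to0\Big\}.$$

**Theorem C.** *If $(\sigma_n)$ is primitive and $X$ is infinite, then $E_c(X)\subset\widehat E$ and*
$$[\widehat E:E_c(X)]\le\liminf_n r_n-1.$$
*If each $\tau_n$ is recognizable in $Y_n$, then $E_c(X)=\widehat E$.*

The last sentence is a return-word form of the known recognizable criterion [BCE]. To my knowledge, the sharp index bound, the $S$-integer structure without primitivity or recognizability, and the classification are new.

The finite-index ambiguity is unavoidable in terms of $\sigma$ and the lengths $|\tau(b)|$: Section 6 shows that these data do not determine the group. For non-primitive $\sigma$ we prove that the index is finite, but do not obtain a sharp bound.

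## 2. Linear recurrences modulo one

We begin with a classical lemma of Pisot type; compare [Ho].

**Lemma 1.** *Let $\Lambda$ be a full lattice in a finite-dimensional real space $V$. Let $N$ be an invertible linear map with $N\Lambda\subset\Lambda$. Put $V^s=\{v:N^nv\to0\}$ and $\Delta=\bigcup_nN^{-n}\Lambda$. Then $N^nv\to0$ in $V/\Lambda$ if and only if $v\in\Delta+V^s$, and the convergence is then exponential. Moreover $\mathbb Q\Lambda\cap V^s=0$.*

*Proof.* Write $N^nv=w_n+\varepsilon_n$ with $w_n\in\Lambda$ and $\varepsilon_n\to0$. The lattice vectors $w_{n+1}-Nw_n=N\varepsilon_n-\varepsilon_{n+1}$ vanish for all $n\ge m$, for some $m$. Hence $v-N^{-m}w_m\in V^s$. The converse and the rate are clear. Finally, the iterates of a nonzero lattice vector are nonzero lattice vectors, so they cannot tend to $0$. ∎

**Proposition 2.** *Let $(u_n)_{n\ge0}$ be a nonzero sequence in $\mathbb Z^s$ whose minimal recurrence polynomial $P$ is monic and integral, with $P(0)\ne0$. Then*
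$$G=\{t\in\mathbb R:\ tu_n\to0 \bmod \mathbb Z^s\}$$
*is commensurable with $\mathcal O_{K,S}$, where $K=K(P)$ and $S=S(P)$. For $t\in G$ the convergence is exponential.*

*Proof.* **A lattice.** Let $\mathcal A=\mathbb Q[x]/(P)$ and $V=\mathcal A\otimes\mathbb R$, and let $x$ act on sequences by the shift. Send $Q\in\mathcal A$ to the first $\deg P$ terms of $Q\cdot u$. This map is injective, by minimality of $P$. So the preimage $\Lambda$ of the integer vectors is a full lattice.

Since $P$ is monic and integral, $Q\in\Lambda$ exactly when the whole sequence $Q\cdot u$ is integral. Hence $x\Lambda\subset\Lambda$. Our map embeds the compact torus $V/\Lambda$ in $(\mathbb R/\mathbb Z)^{s\deg P}$, so $t\in G$ if and only if $tx^n\to0$ in $V/\Lambda$. Lemma 1 gives the exponential rate, and
$$t\in G\iff t\cdot1\in\Delta+V^s.\tag{1}$$
Here $V^s$ is the ideal generated by $\prod_{\beta\in\mathcal B}(x-\beta)^{m_\beta}$, where $m_\beta$ is the multiplicity of $\beta$ in $P$.

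**An embedding of $K$.** If $t\cdot 1-Q\in V^s$ with $Q\in\mathcal A$, then $Q=t$ on $\mathcal B$, so $t\in K$.

Conversely, suppose $Q\in\mathbb Q[x]$ equals $t$ on $\mathcal B$. There is a unique $\widetilde Q$ of degree less than $\deg P$ with
$$\widetilde Q\equiv Q(\gamma)\pmod{(x-\gamma)^{m_\gamma}}\quad\text{for every root }\gamma\text{ of }P.$$
By uniqueness it is Galois invariant, hence rational. Also $t\cdot1-\widetilde Q\in V^s$.

Since $\mathcal A\cap V^s=0$, each $t\in K$ therefore has a unique $\iota(t)\in\mathcal A$ with $t\cdot1-\iota(t)\in V^s$. As $V^s$ is an ideal, $\iota:K\to\mathcal A$ is a unital ring homomorphism. By (1), $G=\iota^{-1}(\Delta)$.

**The polynomial of $x$ over $K$.** View $\mathcal A$ as a $K$-algebra through $\iota$. Then $\mathcal A=K[x]/(\widetilde\Pi)$, where $\widetilde\Pi$ is a monic divisor of $P$ and so lies in $\mathcal O_K[x]$. The roots of $\widetilde\Pi$ correspond to the $K$-algebra homomorphisms $\mathcal A\to\mathbb C$. They are thus the roots $\gamma$ of $P$ with $\iota(t)(\gamma)=t$ for all $t\in K$. These include $\mathcal B$.

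Any such $\gamma$ is a nonzero algebraic integer, so it has a $\mathbb Q$-conjugate $\beta\in\mathcal B$. The isomorphism $\mathbb Q(\beta)\to\mathbb Q(\gamma)$ sends $t=\iota(t)(\beta)$ to $\iota(t)(\gamma)=t$. So $\gamma$ is conjugate to $\beta$ over $K$.

It follows that $\Pi$ divides $\widetilde\Pi$, and that $\widetilde\Pi$ divides a power of $\Pi$. Hence $\widetilde\Pi$ reduces to a power of $x$ modulo a prime $\mathfrak p$ exactly when $\mathfrak p\in S$.

**Denominators.** Let $\Lambda'=\mathcal O_K[x]/(\widetilde\Pi)$, another $x$-stable full lattice, and let $\Delta'=\bigcup_n x^{-n}\Lambda'$. For $t\in K$, put $\mathfrak d=\{c\in\mathcal O_K:ct\in\mathcal O_K\}$. Since $\Lambda'$ is free over $\mathcal O_K$,
$$\iota(t)\in\Delta'\iff x\text{ is nilpotent in }\Lambda'/\mathfrak d\Lambda'.$$
This holds if and only if $x$ is nilpotent in $\Lambda'/\mathfrak p\Lambda'$ for every prime $\mathfrak p\mid\mathfrak d$, that is, if and only if all these primes lie in $S$. So $\iota^{-1}(\Delta')=\mathcal O_{K,S}$.

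Choose $D\ge1$ with $D\Lambda'\subset\Lambda\subset D^{-1}\Lambda'$. Then
$$D\,\mathcal O_{K,S}\subset G\subset D^{-1}\mathcal O_{K,S}.$$
The quotient of the two outer groups is finite. ∎

The proof is effective. One can compute $K$, $S$ and $D$. Each of the finitely many cosets $t+D\mathcal O_{K,S}$ can then be tested for inclusion in $G$ by following the finite orbit $x^n\iota(t)\bmod\Lambda$.

## 3. Towers and the proof of Theorem C

The following construction needs no primitivity. Let
$$Z_n=\{(y,j):y\in Y_n,\ 0\le j<h_n(y_0)\}.$$
The map $T$ on $Z_n$ increases $j$ by one, and sends the top point over $y$ to $(Ty,0)$. Since $Y_n$ is the union of the shifts of $\sigma_n(Y_{n+1})$ [BSTY, Lemma 4.2], there are natural factor maps $Z_{n+1}\to Z_n\to X$. The second is $(y,j)\mapsto T^j\tau_n(y)$. Put
$$\widehat X=\varprojlim Z_n,\qquad \pi:\widehat X\to X.$$

Fixing $(y_0,j)=(b,j)$ in $Z_n$ defines a clopen subset of $\widehat X$, called an *$n$-cell*. The partitions into $n$-cells refine one another as $n$ grows. Each orbit is divided into *$n$-blocks*, which are its passages through the cells $(b,0),\dots,(b,h_n(b)-1)$. Under $\pi$, such a block spells $\tau_n(b)$.

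The critical factorization theorem bounds the number of disjoint factorizations of a non-periodic sequence over $d$ words by $d$; this is the tool used in [Es]. We need a sharper bound. The proof borrows the use of maximal suffixes from Crochemore and Perrin [CP], and a count in the spirit of the stackings of Louder and Wilton [LW].

**Lemma 3.** *Let $\Gamma$ be a finite directed graph with edges labelled by $B$. Let $Z$ be a nonempty closed shift-invariant set of bi-infinite paths, which together visit every edge and vertex. Suppose that the subshift $X$ of their labels has no periodic point.*

*Then some $x\in X$ has the following property. Any family of paths in $Z$ with label $x$, no two of which use the same edge at the same time, has at most $\#\mathrm{edges}-\#\mathrm{vertices}$ members.*

*Proof.* Order $B^{\mathbb N}$ lexicographically. The *future* of $z\in Z$ is the label of $z_0z_1\cdots$. For a vertex $v$, let $\theta(v)$ be the largest future among paths whose edge $z_0$ starts at $v$. For an edge $e$, let $\theta(e)$ be the largest future among paths with $z_{-1}=e$. These maxima exist by compactness.

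Call an edge $e$ ending at $v$ *losing* if $\theta(e)<\theta(v)$. Every vertex has an incoming edge that is not losing. So there are at most $\#\mathrm{edges}-\#\mathrm{vertices}$ losing edges.

Choose $x\in X$ with $x_{[0,\infty)}$ maximal. The rays $x_{[i,\infty)}$, $i\ge0$, are distinct, because $X$ has no periodic point. Let $z\in Z$ have label $x$, and let $v_i$ be the starting vertex of $z_i$. Then $x_{[i,\infty)}\le\theta(v_i)$, with equality for $i=0$. There are finitely many vertices, so there is a first $i\ge1$ where the inequality is strict.

Put $e=z_{i-1}$. Then
$$x_{i-1}\theta(e)\le\theta(v_{i-1})=x_{i-1}x_{[i,\infty)}.$$
Hence $\theta(e)=x_{[i,\infty)}<\theta(v_i)$. So $e$ is losing, and $e$ determines $i$. Two paths that give the same losing edge therefore use it at the same time. The bound follows. ∎

**Proof of Theorem C.** By primitivity, the systems $Y_n$, $Z_n$, $\widehat X$ and $X$ are minimal, and $\min_bh_n(b)\to\infty$. Being infinite and minimal, $X$ has no periodic point. In this proof eigenfunctions take values in $\mathbb R/\mathbb Z$.

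*Step 1: $\widehat E=E_c(\widehat X)$.* Let $f$ be continuous with $f\circ T=f+t$, and let $\varepsilon>0$. There are $m$ and $R$ such that $\|f(\xi)-f(\xi')\|<\varepsilon$ whenever $T^i\xi$ and $T^i\xi'$ share an $m$-cell for all $|i|\le R$. The difference $f(\xi)-f(\xi')$ is invariant under $T\times T$, so any $2R+1$ consecutive times suffice. For large $n$, two points in one $n$-cell share their $m$-cells along a whole $n$-block. Thus
$$\text{the maximal oscillation of }f\text{ on an }n\text{-cell tends to }0.\tag{2}$$
The positive return times to $n$-cells are exactly the numbers $h_n(w)$, $w\in\mathcal R_n$. So (2) gives $t\in\widehat E$.

Conversely, let $t\in\widehat E$. The same description of return times shows that $T^i\xi\mapsto it \bmod 1$ is uniformly continuous on the dense orbit of any point $\xi$. It extends to a continuous eigenfunction.

In particular $E_c(X)\subset\widehat E$. In the recognizable case $\pi$ is a conjugacy, and equality holds.

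*Step 2: separated points in every fibre.* Let $t_1,\dots,t_k\in\widehat E$ be distinct modulo $E_c(X)$, and let $f=(f_1,\dots,f_k)$ be corresponding eigenfunctions. The set
$$W=(\pi,f)(\widehat X)\subset X\times(\mathbb R/\mathbb Z)^k$$
is minimal for the product of $T$ and a rotation. Each translate of $W$ in the second coordinate is also minimal, so it equals $W$ or is disjoint from it. The fibres of $W\to X$ are therefore cosets of the closed group $H=\{g:W+g=W\}$.

Suppose two coordinate characters $i\ne j$ agree on $H$. Then $f_i-f_j$ descends to a continuous eigenfunction on $X$, contrary to the choice of the $t_i$. So $H$ has at least $k$ characters, and hence at least $k$ elements.

Thus there is $\delta>0$ such that every fibre of $\pi$ contains $k$ points whose $f$-values are pairwise at least $\delta$ apart. This separation persists under $T$. By (2), for all large $n$, no two of these points ever occupy the same $n$-cell at the same time.

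*Step 3: counting.* Form the coboundary graph of $Y_n$, as in [Me, BCE]. It has one edge for each letter of $A_n$, and the end of $b$ is identified with the start of $b'$ whenever $bb'$ is a factor of $Y_n$. Let $V_n$ be its vertex set.

Let $c$ be a real coboundary and let $y\in Y_n$. The partial sum $c(y_0\cdots y_{i-1})$ depends only on the letter $y_i$; call it $\rho(y_i)$. By minimality, $\rho(b')=\rho(b)+c(b)$ for every factor $bb'$. Hence $c$ is the increment of a function on $V_n$. The coboundary space thus has dimension at most $|V_n|-1$, which means
$$|A_n|-|V_n|\le r_n-1.$$

Subdivide each edge $b$ into $h_n(b)$ edges spelling $\tau_n(b)$. This preserves $\#\mathrm{edges}-\#\mathrm{vertices}$. The new edges are the $n$-cells, and $Z_n$ is a set of paths as in Lemma 3. By Step 2, $k\le r_n-1$ for all large $n$. ∎

## 4. Proof of Theorem A

Use the towers of Section 3 with $Y_n=X_\sigma$ and $\tau_n=\tau\sigma^n$. Lift $\nu$ to an ergodic measure $\mu$ on the compact system $\widehat X$. Let $m_n(b)$ be the common measure of the $n$-cells with letter $b$. Then
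$$m_n=Mm_{n+1},\qquad\sum_bh_n(b)m_n(b)=1.$$
Steps 2 and 3 adapt arguments of [Ho, BKMS]. Steps 4 and 5 replace recognizability.

**Step 1: blocks grow almost surely.** Call a letter $b$ *bounded* if $|\sigma^n(b)|$ is bounded, and *growing* otherwise. We first show that only countably many points of $X_\sigma$ consist of bounded letters. The argument goes back to Pansiot [Pa].

Choose a power $\varphi$ of $\sigma$ with $\varphi^2=\varphi$ on bounded letters. Require also that the two maps sending a growing letter $b$ to the first and last growing letter of $\varphi(b)$ be idempotent. Every factor of $X_\sigma$ occurs in a word $\varphi^n(v)$, with $v$ in a fixed finite set.

Follow a maximal, possibly empty, run of bounded letters from its creation inside $v$ or inside some $\varphi(b)$. Each application of $\varphi$ replaces the run $u$ by $s\varphi(u)s'$. Here $s$ and $s'$ depend only on the growing letters bordering $u$, and are empty where there is no such letter. After one application the bordering letters no longer change.

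So all runs have the form $u_1u_2^ju_3u_4^ju_5$, with the lengths $|u_i|$ bounded by a constant $N$. A point $y$ made of bounded letters therefore satisfies $y_i=y_{i+N!}$ for all but finitely many $i$. There are countably many such points.

Now let $D_n$ be the union of the bottom $n$-cells $(b,0)$. These sets decrease. Suppose their intersection has positive measure. Then almost every orbit visits it infinitely often in both directions. Between two given visits, the orbit reads a word $v_n$ at each level $n$, and $\sigma^n(v_n)=v_0$. For large $n$ the word $v_n$ has only bounded letters, so the same holds for $v_0$. Then $\nu$ is carried by a countable set, a contradiction. Hence
$$\mu(D_n)=\sum_b m_n(b)\to0.\tag{3}$$

**Step 2: the class $C$.** By (3), for almost every $\xi$, each finite piece of its orbit lies in a single $n$-block for all large $n$. The letter $b_n(\xi)$ of its $n$-cell occurs in $\sigma(b_{n+1}(\xi))$. So these letters eventually stay in one strongly connected component, which has a positive matrix. This component is invariant along the orbit, so by ergodicity it is almost surely a fixed component $C$.

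Call points with these properties *good*. A good point is determined by the sequence of its cells. The cell partitions therefore generate the Borel sets modulo $\mu$.

A letter with $m_n(b)>0$ occurs in an iterated image of a letter of $C$. If $\sigma(b)$ also contains a letter of $C$, then $b\in C$. Hence
$$m_n|_C=M_C\,m_{n+1}|_C.$$
These nonzero vectors lie in $\bigcap_jM_C^j\mathbb R_+^C$, which is the Perron ray. So $m_n|_C=\lambda^{-n}v$, where $v>0$ and $\lambda$ is the Perron eigenvalue of $M_C$. By (3), $\lambda>1$, so $C$ is a class.

For $b\in C$, the length $h_n(b)$ is at most $1/m_n(b)$, and at least the number of letters from $C$ in $\sigma^n(b)$. Thus
$$m_n(b)\asymp\lambda^{-n},\qquad h_n(b)\asymp\lambda^n\qquad(b\in C).\tag{4}$$
The tower of $b$ has measure bounded below and height tending to infinity. By the $L^1$ ergodic theorem, the frequency of each word in $\tau_n(b)$ tends to its $\nu$-measure.

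**Step 3: $E(\widehat X,\mu)=G_C$.** Recall the fixed letter $a\in C$. Let $f$ be an eigenfunction of modulus one with eigenvalue $t$. Its conditional expectations $f_n$ on the $n$-cells converge to $f$ in $L^1$.

Take $w\in F_C$ and an occurrence of $wa$ in $\sigma^2(b)$, with $b\in C$. Its first letter determines a union $U_n$ of $h_n(a)$ cells of level $n+2$. By (4), $\mu(U_n)$ is bounded below. For $\xi\in U_n$, the points $\xi$ and $T^{h_n(w)}\xi$ share an $n$-cell. Therefore
$$|e^{2\pi ith_n(w)}-1|\,\mu(U_n)\le2\|f-f_n\|_{L^1}\to0.$$
So $t\in G_C$.

Conversely, let $t\in G_C$. For each $b\in C$, mark the first $a$ in $\sigma(b)$. This marks an $(n-1)$-block inside every $n$-block whose letter is in $C$. When $b_n(\xi)\in C$, let $g_n(\xi)\in\mathbb Z$ be the position of $\xi$ relative to the start of the marked sub-block of its $n$-block. Let $c_n$ be the offset of the marked sub-block in $\tau_n(a)$.

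Suppose that $b_n(\xi)$ and $b_{n+1}(\xi)$ lie in $C$. Both $g_n(\xi)$ and $g_{n+1}(\xi)-c_n$ are positions relative to $(n-1)$-blocks with letter $a$ inside the same $(n+1)$-block. Their difference is therefore $0$ or $\pm h_{n-1}(w)$ with $w\in F_C$. By the exponential convergence in Proposition 2, the limit
$$g(\xi)=\lim_n\ t\,\big(g_n(\xi)-c_1-\dots-c_{n-1}\big)\bmod1$$
exists at every good point. Since $g_n(T\xi)=g_n(\xi)+1$ for large $n$, we get $g\circ T=g+t$.

If $\sigma$ is primitive, the $g_n$ are continuous on all of $\widehat X$ and the convergence is uniform. Good points are dense, so in that case
$$G_A=E_c(\widehat X)=\widehat E.\tag{5}$$

**Step 4: blocks have no short periods.** We use Ehrenfeucht's compactness theorem [AL]: over a free monoid, every system of word equations in finitely many unknowns is equivalent to a finite subsystem.

Let $\mathcal R$ be the set of words $w$ beginning with $a$ such that $wa$ occurs in some $\sigma^j(b)$ with $b\in C$. Apply the theorem to the equations $ww'=w'w$, for $w,w'\in\mathcal R$, with the letters of $A$ as unknowns. We obtain a finite nonempty set $\mathcal R'\subset\mathcal R$ with the following property. If the images of the words of $\mathcal R'$ under a morphism commute pairwise, then so do the images of all words of $\mathcal R$.

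Since $M_C>0$, there is $j$ such that every $\sigma^j(b)$, $b\in C$, contains every $wa$, $w\in\mathcal R'$. We claim that the least period $p$ of $\tau_{n+j}(b)$ exceeds $h_n(a)$.

Suppose not, and let $u$ be the prefix of length $p$ of $\tau_n(a)$. As $p$ is the least period, $u$ is a primitive word, and its occurrences in $\tau_{n+j}(b)$ are congruent modulo $p$. Hence $\tau_n(w)$ is a power of $u$ for each $w\in\mathcal R'$. Every $\tau_n(w)$ with $w\in\mathcal R$ then commutes with a positive power of $u$, and so is itself a power of $u$.

Since $m_n(a)>0$, the level-$n$ sequence of almost every good point contains $a$ infinitely often in both directions. By goodness, that sequence is a concatenation of words of $\mathcal R$. So $\nu$ is carried by the orbit of $u^\infty$, a contradiction.

By the claim and (4), there is $\varepsilon>0$ such that, for large $n$ and all $b\in C$, every period of $\tau_n(b)$ is at least $\varepsilon h_n(b)$.

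**Step 5: finite index.** Take finitely many good points in a fibre $\pi^{-1}(x)$. For large $n$ they lie in distinct $n$-cells $(b,i)$ with $b\in C$. Each gives an occurrence of $\tau_n(b)$ in $x$ at position $-i$, covering the origin. If two of these cells are $(b,i)$ and $(b,i')$, then $|i-i'|$ is a period of $\tau_n(b)$. So each fibre contains at most $N_0=|C|(1+1/\varepsilon)$ good points.

Disintegrate $\mu=\int\mu_x\,d\nu(x)$. Then $\dim L^2(\mu_x)\le N_0$ almost surely. Clearly $E(X,\nu)\subset E(\widehat X,\mu)=G_C$.

Let $t_1,\dots,t_k\in G_C$ be distinct modulo $E(X,\nu)$, with eigenfunctions $f_i$ of modulus one. The function $x\mapsto\int f_i\overline{f_j}\,d\mu_x$ satisfies the eigenvalue equation on $X$ for $t_i-t_j$. It therefore vanishes when $i\neq j$. So the $f_i$ are orthonormal in almost every $L^2(\mu_x)$, and $k\le N_0$.

This proves part 1. Part 2 follows from Proposition 2. Part 3 follows from (5) and Theorem C. For its recognizable case we use Mossé's theorem [Mo] that a primitive aperiodic $\sigma$ is recognizable in $X_\sigma$, so that every $\tau\sigma^n$ is too. Sharpness is proved in Section 6. ∎

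## 5. Proof of Theorem B

Clearly (2) implies (1). Theorem A gives (1)⇒(3) for non-atomic measures. An atomic ergodic measure is carried by a periodic orbit and has eigenvalue group $\frac1p\mathbb Z$. It remains to prove (3)⇒(2).

**Reduction.** It suffices to find an aperiodic $\sigma$ with positive matrix, and positive integer lengths $h_0(b)$, such that:

- for some letter $a$, the word $\sigma^2(a)$ contains $aa$ and all $aba$ with $b\ne a$;
- $E=\{t:\|th_n(b)\|\to0\text{ for all }b\in A\}$, where $h_n=h_0M^n$.

Indeed, by the first condition the abelianizations of $F_A$ generate $\mathbb Z^A$. The second condition then says that $G_A=E$. The morphism
$$\tau(b)=(b,1)(b,2)\cdots(b,h_0(b))\tag{6}$$
is recognizable, so $X(\sigma,\tau)$ has eigenvalue group $E$ by Theorem A.

Choose $p$ so large that each $\tau\sigma^p(b)$ can be cut into $h_0(b)$ pieces, each containing every letter. Let $\zeta(b,i)$ be the $i$th piece. Then $\zeta$ is primitive and $\zeta\tau=\tau\sigma^p$. Hence $X_\zeta=X(\sigma,\tau)$.

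**A multiplier.** Suppose $(K,S)\ne(\mathbb Q,\emptyset)$. There is $\beta\in\mathcal O_K$ with $\beta\ge3$ whose prime divisors are exactly $S$, and whose images under all other embeddings of $K$ have modulus less than $1$.

To find it, take a generator of a principal power of $\prod_{\mathfrak p\in S}\mathfrak p$. If $K\neq\mathbb Q$, multiply it by a high power of a unit that is large at the given real place and small at all other infinite places. Such a unit exists by Dirichlet's theorem. Finally take a large even power.

Then $\mathcal O_{K,S}=\mathcal O_K[1/\beta]$. Choose $D$ with $D\mathcal O_{K,S}\subset E\subset D^{-1}\mathcal O_{K,S}$. Multiplication by $\beta$ is an automorphism of the finite group $D^{-1}\mathcal O_{K,S}/D\mathcal O_{K,S}$. After replacing $\beta$ by a power, it is the identity, and so $\beta E=E$. The lattice $L=E\cap D^{-1}\mathcal O_K$ now satisfies
$$1\in L,\qquad\beta L\subset L,\qquad E=\bigcup_n\beta^{-n}L.\tag{7}$$

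**The case $K=\mathbb Q$.** For an integer $q\ge3$, take
$$\sigma(a)=a^{q-1}b,\qquad\sigma(b)=ab^{q-1}.$$
The first condition of the reduction holds. The factors $\sigma^n(aa)$ and $\sigma^n(ab)$ are distinct, have equal length, and share a prefix of length $q^n$. So $\sigma$ is aperiodic.

If $S=\emptyset$, then $E=\frac1g\mathbb Z$ for some $g\ge1$. Take $q=3$ and $h_0=(g,2g)$. All the lengths are multiples of $g$, and $h_n(b)-h_n(a)=g$. This gives the second condition.

If $S\ne\emptyset$, write $L=\frac1g\mathbb Z$, and take $q=\beta$ and $h_0=(g,g)$. Then $h_n(a)=h_n(b)=g\beta^n$. Lemma 1 and (7) give the second condition.

**The case $K\ne\mathbb Q$.** We use a construction in the style of Lind [Li]. Write $V=K\otimes\mathbb R=\mathbb Re\oplus V^s$, where $e$ is the idempotent of the given real place and $V^s$ is the contracting space of $\beta$. Let $j:V\to\mathbb R$ be the coordinate along $e$. Then $j(u)=u$ for $u\in K$, and $j(e)=\operatorname{Tr}(e)=1$. The dual lattice
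$$L^*=\{u\in K:\operatorname{Tr}(uL)\subset\mathbb Z\}$$
is stable under $\beta$.

Fix a radius so large that, in every ball of that radius, the points of $L^*$ generate $L^*$ and contain the centre in the interior of their convex hull. Let $A$ be the set of points of $L^*$ in such a ball centred at $Re$. For large $R$, both $j$ and $\operatorname{Tr}$ are positive on $A$. Also $e=\sum_{u\in A}c_uu$ with all $c_u>0$.

For $v\in A$, the lattice vector
$$\beta^Nv-\sum_{u\in A}\lfloor\beta^Nj(v)c_u\rfloor u$$
stays bounded as $N\to\infty$. It is therefore an integer combination of $A$ with bounded coefficients. For large $N$ we obtain
$$\beta^Nv=\sum_{u\in A}M_{uv}u,$$
with all the integers $M_{uv}$ as large as we wish.

Choose $\sigma$ with incidence matrix $M$, ordering the letters of one image $\sigma(a)$ so that the first condition holds. The vector $(j(u))_{u\in A}$ is a positive left eigenvector, so the Perron eigenvalue is the irrational number $\beta^N$. A periodic subshift would have rational letter frequencies, and hence a rational Perron eigenvalue. So $\sigma$ is aperiodic.

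Put $h_0(v)=\operatorname{Tr}(v)$. This is a positive integer because $1\in L$. Then $h_n(v)=\operatorname{Tr}(\beta^{Nn}v)$. Since $A$ generates $L^*$, we have $\|th_n(v)\|\to0$ for all $v\in A$ if and only if $\beta^{Nn}\otimes t\to0$ in $V/L$. By Lemma 1 and (7), this means $1\otimes t\in E+V^s$. As $V^s=\ker j$, this is equivalent to $t\in E$. ∎

## 6. Sharpness and weak mixing

**The index $|A|-1$ is attained.** Let $\varphi$ be the Fibonacci substitution and $X$ its subshift. It has $k+1$ factors of each length $k$, and its eigenvalue group is $\mathbb Z+\mathbb Z\frac{1+\sqrt5}2$.

Fix $k\ge1$. Let $A$ be the set of factors of length $k$, and let $\tau$ send each letter of $A$ to the word it names. Choose $N\geq1$ with $M_\varphi^N\equiv I\pmod k$. Cutting $\varphi^N(w)$, for $w\in A$, into blocks of length $k$ defines a substitution $\sigma$ on $A$ with $\tau\sigma=\varphi^N\tau$.

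The system $(X,T^k)$ is minimal, because $X$ has no non-integer rational eigenvalue. So every long factor of $X$ contains every word of $A$ at a position divisible by $k$. Thus $\sigma$ is primitive, and $X(\sigma,\tau)=X$.

All the lengths $h_n(w)$ are multiples of $k$, so $1/k\in G_A$. This element has order $k$ modulo $E_c(X)$. By the upper bound,
$$[G_A:E_c(X)]=k=|A|-1.$$
This proves sharpness in Theorems A and C.

Replacing $\tau$ by the morphism (6) keeps $\sigma$ and all the lengths, but changes the eigenvalue group to $G_A$. So no formula in these data can be exact for all $\tau$.

The example also corrects a remark made without proof after [Me, Theorem 5.1]. That remark states, in the notation of [Me], that $(W\cap\mathbb Z^A)v$ consists of eigenvalues even without recognizability. Here this set contains $(1,\dots,1)v=1/k$, which is not an eigenvalue for $k\ge2$.

Finally, we extend Mercat's rank formula and weak mixing criterion. His *graph of $\mathcal B$*, applied to $P_C$, has the roots of $P_C$ as vertices. Two roots are joined when some Galois automorphism sends both into $\mathcal B$.

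**Corollary D.** *In the setting of Theorem A:*

1. *The $\mathbb Q$-span of $E(X,\nu)$ is the field $K$. Its degree is the number of components of the graph of $\mathcal B$.*
2. *$E(X,\nu)$ is finitely generated if and only if $S=\emptyset$.*
3. *If the graph is connected and*
$$\gcd\{h_n(w):w\in F_C,\ |A|\le n<2|A|\}=1,$$
*then $\nu$ is weakly mixing. For $\sigma$ primitive and $\tau$ recognizable the converse holds, with no assumption on the determinant or on coboundaries.*

*Proof.* Part 2 and the first assertion of part 1 follow from commensurability.

Let $\mathcal G$ be the Galois group of $P_C$. By interpolation, the functions $\gamma\mapsto Q(\gamma)$ with $Q\in\mathbb Q[x]$ are exactly the $\mathcal G$-equivariant maps from the roots to the splitting field. Such a map is constant on $\mathcal B$ if and only if it is constant on each component of the graph. Every root has a conjugate in $\mathcal B$, so $\mathcal G$ permutes the components transitively. Hence $K$ is the fixed field of the stabilizer of the component containing $\mathcal B$. Its degree is the number of components.

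For part 3, note that $G_C=\mathbb Z$ if and only if $K=\mathbb Q$ and $1/p\notin G_C$ for every prime $p$. Now $1/p\in G_C$ means that $p$ divides $h_n(w)$ for all $w\in F_C$ and all large $n$. The sequence $M^n\bmod p$ is purely periodic from $n=|A|$ on. With Cayley–Hamilton, this shows that it is equivalent to test $|A|\le n<2|A|$. Theorem A completes the proof. ∎
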